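\documentclass{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\calO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
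\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Ray class groups of arbitrary modulus over $\ZZ_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_\infty=\bigcup F_n$ be a $\Zp$-extension of a number field $F$, and let $\mm$ be any modulus of $F$, possibly divisible by primes which ramify in $F_\infty$. We prove that for large $n$ the exponent of $p$ in the ray class number of $F_n$ modulo $\mm$ is $\mu p^n+\lambda n+\nu(n)$, where $\mu$ and $\lambda$ are rational and $\nu$ is periodic. This extends Iwasawa's class number formula to all moduli. The proof uses the field of norms to turn the passage from one layer to the next into a Frobenius recursion on a finite set. An example shows that neither the denominators nor the periodic term can be removed.
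\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime and let $F_\infty$ be a $\Zp$-extension of a number field $F$, with $n$-th layer $F_n$. Iwasawa \cite{iwasawa59} proved that for large $n$ the exponent of $p$ in the class number of $F_n$ is $\mu p^n+\lambda n+\nu$, where $\mu\ge0$, $\lambda\ge0$ and $\nu$ are integers. In this paper, we solve the corresponding problem for the ray class groups $\Cl_\mm(F_n)$, where $\mm$ is a fixed modulus of $F$.

Two extreme cases are well understood. If no prime dividing $\mm$ ramifies in $F_\infty$, then Iwasawa's argument still applies (see Corollary~\ref{unramified}, and \cite{IMO} for the modules which arise from tame moduli). One may also allow arbitrary ramification above $p$, in which case Jaulent, Maire and Perbet \cite{JM,JMP} have given asymptotic formulae for the quotients of exponent $p^n$ of the resulting groups. In both cases the groups at finite level can be recovered from their inverse limit. This is no longer so when $\mm$ is divisible by a prime $w$ which ramifies in $F_\infty$. The inverse limit of the $p$-parts of the groups $\Cl_\mm(F_n)$ is then independent of the exponent of $w$ in $\mm$, and it need not be a torsion module.

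These $p$-parts are the abelianisations of Galois groups with wild ramification of bounded depth, in the sense of Hajir and Maire \cite{HM}. The closest earlier work on their growth that we know of is due to Kervaire and Murthy \cite{KM} and to Ullom \cite{ullom}. In connection with class groups of cyclic group rings, they studied the cokernel of the map from the units of $\ZZ[\zeta_{p^{n+1}}]$ to the units modulo $1-\zeta_p$, which belongs to the case $F=\QQ(\zeta_p)$, $\mm=(1-\zeta_p)$. As far as we are aware, no growth formula was known for general $F_\infty/F$ and $\mm$.

Our main result is Theorem~\ref{main}. It states that for every prime $p$, every $\Zp$-extension $F_\infty/F$ and every modulus $\mm$, there are $\mu,\lambda\in\QQ$ and a periodic function $\nu:\ZZ\to\QQ$ such that
\begin{equation}\label{formula}
 \ord_p\#\Cl_\mm(F_n)=\mu p^n+\lambda n+\nu(n)\qquad\text{for all sufficiently large }n.
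\end{equation}
It also gives an expression for $\mu$ in terms of Iwasawa modules. We assume neither a form of Leopoldt's conjecture nor the vanishing of any $\mu$-invariant. Formulae of the same shape hold for the $p^k$-ranks of $\Cl_\mm(F_n)$ and for the class numbers of the orders $\ZZ+\ff\calO_{F_n}$ (Corollary~\ref{orders}).

Periodic terms of this kind are familiar from the growth of Tate--Shafarevich groups at supersingular primes \cite{kurihara,kobayashi,perrinriou}. From that setting (c.f.\ \cite[\S10]{kobayashi}) we take the idea of comparing two consecutive layers, so that the difference is measured over the discrete valuation ring $\Zp[\zeta_{p^n}]$. This determines the difference up to a bounded error. To find the error exactly, we keep track of the units of $F_n$ which satisfy the congruence modulo $\mm$ up to a bounded number of steps of the unit filtration. By means of the field of norms, their classes form a subgroup $\calS_n$ of a finite group $W$ which does not depend on $n$, and we show that
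\[
 \calS_n=W\cap\big(V_n+\vp(\calS_{n-1})\big),
\]
where $\vp$ is the Frobenius map and the sequence $V_n$ is eventually periodic.

In Section~\ref{local}, we compare the unit filtration in a ramified $\Zp$-extension of a local field with the action of the Iwasawa algebra. In Section~\ref{global}, we use class field theory to relate the units of two consecutive layers. These results are combined in Section~\ref{growth}. Finally, in Section~\ref{example} we show that for the cyclotomic $\ZZ_2$-extension of $F=\QQ(\sqrt[3]2)$ and $\mm=(\sqrt[3]2)$, we have
\[
 \ord_2\#\Cl_\mm(F_n)=\Big\lfloor\frac{2^n}{3}-\frac n2\Big\rfloor\qquad\text{for all }n\ge0.
\]
Hence in \eqref{formula} the invariants need not be integers, $\lambda$ may be negative, and $\nu$ need not be constant.

\section{Notation and background}

\subsection{The Iwasawa algebra}\label{algebra}

Let $\Gamma\cong\Zp$ have topological generator $\gamma$. Put $T=\gamma-1$ and $\Lambda=\Zp[[T]]$, and write
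\[
 \omega_n=\gamma^{p^n}-1,\qquad\theta_n=\omega_n/T,\qquad\Phi_n=\omega_n/\omega_{n-1},\qquad N_n=(p-1)p^{n-1}.
\]
The letter $v$ denotes a $p$-adic valuation with $v(p)=1$. The ring $\Lambda/\Phi_n\cong\Zp[\zeta_{p^n}]$ is a discrete valuation ring with uniformiser $T$. We write $v_n(f)$ for the valuation of the image of $f\in\Lambda$ in it, so $v_n(T)=1/N_n$. If $h\in\Lambda\setminus p\Lambda$, then for large $n$ the integer $N_nv_n(h)$ is the Weierstrass degree of $h$, and $\Phi_n$ is $p$ times a unit in $\Lambda/h$.

We write $\len$ for the length of a finite $\Zp$-module. We will often use that for $s\in\QQ$ the fractional part of $sp^n$ is eventually periodic in $n$, and that $\lfloor sp^n\rfloor$ is eventually periodic modulo any positive integer. Finally, let
\[
 \rho(t)=\min(pt,t+1).
\]
This is an increasing bijection of $[0,\infty)$ which preserves rationality, and $\rho^k$ denotes its $k$-th iterate for $k\in\ZZ$.

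\subsection{Local units}

Let $K/\Qp$ be an extension of degree $d$ and ramification index $e$, with residue field $\FF$. Let $K_\infty=\bigcup K_n$ be a totally ramified $\Zp$-extension of $K$ with group $\Gamma$. Write $\pp_n$ for the maximal ideal of $\calO_{K_n}$, and put $e_n=ep^n$ and
\[
 U_n=1+\pp_n,\qquad U_n^t=\{1+y\in U_n:v(y)\ge t\}.
\]
The \emph{level} of $1+y\in U_n$ is the integer $e_nv(y)$. Note that $U_{n-1}\cap U_n^t=U_{n-1}^t$. When groups of units are regarded as $\Lambda$-modules, we write them additively. The binomial theorem and the logarithm give the following standard facts:
\begin{equation}\label{ppower}
 \begin{gathered}
 pU_n^t\subset U_n^{\rho(t)},\text{ with equality if }t>\tfrac1{p-1};\\
 \text{if }t\le\tfrac1{p-1},\ u\in U_n\text{ and }pu\in U_n^{pt},\text{ then }u\in U_n^t.
 \end{gathered}
\end{equation}
Let $U_\infty=\varprojlim U_n$ with respect to the norm maps, and let $\iota_n:U_\infty\to U_n$ be the projection. Thus $\iota_{n-1}(x)=\iota_n(\Phi_nx)$.

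\begin{lemma}\label{localcft}
The $\Lambda$-module $U_\infty$ is finitely generated of rank $d$. We have $U_n=\iota_n(U_\infty)+U_0$ and $T\ker(\iota_n)\subset\omega_nU_\infty$. For $n\ge1$, the map $\iota_n$ induces an isomorphism $U_\infty/\Phi_nU_\infty\cong U_n/U_{n-1}$.
\end{lemma}
\begin{proof}
Let $\widehat{K_n^\times}$ be the $p$-adic completion of $K_n^\times$ and put $\calX=\varprojlim\widehat{K_n^\times}$. The valuation and local class field theory give exact sequences
\begin{equation}\label{sequences}
 0\to U_\infty\to\calX\to\Zp\to0,\qquad0\to\calX/\omega_n\calX\to\widehat{K_n^\times}\to\Gamma^{p^n}\to0.
\end{equation}
So $\calX/\omega_n\calX$ is finitely generated of rank $dp^n$ over $\Zp$, which proves the first claim. Moreover, $T\calX\subset U_\infty$, the kernel of $\iota_n$ is $\omega_n\calX$, and the image of $\iota_n$ is the kernel of the reciprocity map $U_n\to\Gamma^{p^n}$. The symbol over $K_n$ of an element of $U_{n-1}$ is the $p$-th power of its symbol over $K_{n-1}$, and $U_0$ maps onto $\Gamma$. This gives the second claim, and shows that $U_{n-1}\cap\iota_n(U_\infty)=\iota_{n-1}(U_\infty)=\iota_n(\Phi_nU_\infty)$. The last claim follows since $\omega_n\calX\subset\Phi_nU_\infty$.
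\end{proof}

\subsection{The field of norms}

Let $i_n\ge1$ be the ramification break of $K_{n+1}/K_n$. By local class field theory and \eqref{ppower}, consecutive jumps in the upper ramification filtration of $\Gamma$ eventually differ by $e$. Hence $i_{n+1}-i_n=ep^{n+1}$ for large $n$, and there is an integer $c_0$ such that
\begin{equation}\label{breaks}
 (p-1)i_n=ep^{n+1}+c_0\qquad\text{for large }n.
\end{equation}

We recall the following results of Fontaine and Wintenberger \cite[\S\S2.1--2.2]{wintenberger}. The inverse limit $\EE=\varprojlim K_n$ with respect to the norm maps is a field $\FF((\varpi))$ with a continuous $\FF$-linear action of $\Gamma$. The projections $\iota_n:\EE\to K_n$ are multiplicative and $\Gamma$-equivariant. The element $\iota_n(\varpi)$ is a uniformiser, and for $a\in\FF$ the element $\iota_n(a)$ is the Teichm\"uller lift of $a^{1/p^n}$. Finally, $\iota_n$ induces a ring isomorphism
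\begin{equation}\label{ringiso}
 \calO_\EE/\varpi^{r_n}\cong\calO_{K_n}/\pp_n^{r_n},\qquad r_n=\lceil(1-1/p)i_n\rceil.
\end{equation}

In particular, $U_\infty=1+\varpi\calO_\EE$ has no $p$-torsion, its topology is the $\varpi$-adic one, and $\gamma^{p^n}(\varpi)/\varpi$ has level $i_n$. Here, the level of $1+x\in U_\infty$ is $\ord_\varpi(x)$. For $m\in\ZZ$ and $0\le l\le r_n$, the map $\iota_n$ identifies $\varpi^m\calO_\EE/\varpi^{m+l}\calO_\EE$ with $\pp_n^m/\pp_n^{m+l}$. If in addition $1\le l\le m$, then $x\mapsto1+\iota_n(x)$ is an isomorphism of $\Lambda$-modules
\begin{equation}\label{window}
 \varpi^m\calO_\EE/\varpi^{m+l}\calO_\EE\cong(1+\pp_n^m)/(1+\pp_n^{m+l}).
\end{equation}
There is no upper bound on $m$ here. Since $\iota_{n-1}(x)$ is the product of the conjugates of $\iota_n(x)$, we also have
\begin{equation}\label{frobenius}
 \iota_{n-1}(x)\in\iota_n(x^p)\big(1+\pp_n^{i_{n-1}}\big)\qquad\text{for all }x\in\EE.
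\end{equation}

\section{The filtration on the local units}\label{local}

We keep the notation of the previous section. We show that each application of $T$ raises the valuation of a unit of $K_n$ by $1/N_n$, up to a total error of $O(1/N_n)$, and that the leading terms which appear vary periodically.

\subsection{Powers of $T$}

In the following lemma, $T$ acts on the additive group of $\EE$. The renormalisation of $\gamma^{p^j}-1$ in the proof is modelled on the construction of Sen's operator \cite{sen}.

\begin{lemma}\label{lattice}
There are an integer $j\ge0$ and an $\FF[[\varpi^p]]$-lattice $L$ in $\EE$, contained in $\calO_\EE$, such that
\[
 T^q(\varpi^mL)\subset\varpi^{m+P}L\qquad\text{for all }m\in p\ZZ,
\]
where $q=(p-1)p^j$ and $P=ep^{j+1}$.
\end{lemma}
\begin{proof}
Write $O(c)$ for any additive endomorphism of $\EE$ which raises $\ord_\varpi$ by at least $c$. Let $j$ be large, and write $q_j$ and $P_j$ for the integers in the statement. If $\gamma^{p^j}(\varpi)=\varpi(1+\delta_j)$, then
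\[
 T^{p^j}=\gamma^{p^j}-1=\partial_j+O(2i_j),\qquad\text{where }\partial_j=\delta_j\varpi\frac{d}{d\varpi}=O(i_j).
\]
The operator $D_j=\varpi^{-P_j}\partial_j^{p-1}$ is linear over $\EE^p=\FF((\varpi^p))$, and it is $O(c_0)$ by \eqref{breaks}. For $m\in p\ZZ$, we obtain
\[
 \Theta_{j,m}:=\varpi^{-m-P_j}\circ T^{q_j}\circ\varpi^m=D_j+O(c_0+i_j).
\]
The $D_j$ lie in a compact set of endomorphisms of the $p$-dimensional $\EE^p$-vector space $\EE$, so a subsequence converges to some $D$. For $k\ge0$, we have
\[
 \Theta_{j,(p^k-1)P_j}\circ\dots\circ\Theta_{j,P_j}\circ\Theta_{j,0}=\Theta_{j+k,0}=O(c_0).
\]
On fixing $k$ and letting $j\to\infty$ in the subsequence, we find that $D^{p^k}=O(c_0)$. As this holds for all $k$, the eigenvalues of $D$ are integral. Hence $D$ preserves a lattice $L$, which we may scale into $\calO_\EE$. If $j$ is large and in the subsequence, then $\Theta_{j,m}-D$ also preserves $L$ for every $m\in p\ZZ$, and we are done.
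\end{proof}

Fix $q$, $P$ and $L$ as in Lemma~\ref{lattice} and write $\Theta_m=\Theta_{j,m}$. Choose $\beta\ge1$ with $\varpi^\beta\calO_\EE\subset L$. If $m\in p\ZZ$ and $m,r_n\ge\beta$, let $U_n[m]$ be the group between $1+\pp_n^{m+\beta}$ and $1+\pp_n^m$ which corresponds to $\varpi^mL$ under \eqref{window}. Let $l\ge0$ be a multiple of $p$, and suppose that $m,r_n\ge l+P+\beta$. Applying \eqref{window} with width $l+P+\beta$ shows that $T^qU_n[m]\subset U_n[m+P]$, and that the composite
\begin{equation}\label{transition}
 L/\varpi^lL\cong U_n[m]/U_n[m+l]\xrightarrow{\ T^q\ }U_n[m+P]/U_n[m+P+l]\cong L/\varpi^lL
\end{equation}
is induced by $\Theta_m$.

\begin{proposition}\label{raise}
There is an integer $c_1\ge0$ such that $T^{a+c_1}U_n\subset U_n^{a/N_n}$ for all large $n$ and all integers $a\ge0$.
\end{proposition}
\begin{proof}
Fix a multiple $m_0\ge P+\beta$ of $p$, and put $a_0=m_0+\beta$. Since $T$ raises levels by at least $1$, we have $T^{a_0}U_n\subset U_n[m_0]$. Therefore, as soon as $r_n\ge P+\beta$,
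\begin{equation}\label{iterate}
 T^{a_0+bq}U_n\subset U_n[m_0+bP]\qquad\text{for all }b\ge0.
\end{equation}
But $P/e_n=q/N_n$, so we may take $c_1=a_0+q$.
\end{proof}

\subsection{Regular sequences}

\begin{definition}
Let $t\in\QQ_{>0}$, and let $y_n\in K_n$ be given for all large $n$. Put $y_n^*=y_n\iota_n(\varpi)^{-\lfloor te_n\rfloor}$. We say that $(y_n)$ is regular of depth $t$ if there is an integer $c\ge0$ such that $y_n^*\in\pp_n^{-c}$ for large $n$ and, for each $l\ge0$, the class of $y_n^*$ in
\[
 \pp_n^{-c}/\pp_n^l\cong\varpi^{-c}\calO_\EE/\varpi^l\calO_\EE
\]
is an eventually periodic function of $n$. We then also call the sequence of units $(1+y_n)$ regular of depth $t$.
\end{definition}

\begin{lemma}\label{regularp}
If a sequence of units $u_n\in U_n$ is regular of depth $t$, then $(pu_n)$ is regular of depth $\rho(t)$.
\end{lemma}
\begin{proof}
A sum of regular sequences $(y_n)$ of depth $t$ is regular of depth $t$. A product of regular sequences of depths $t$ and $t'$ is regular of depth $t+t'$, because $\lfloor(t+t')e_n\rfloor-\lfloor te_n\rfloor-\lfloor t'e_n\rfloor$ is eventually periodic. A regular sequence is also regular of any smaller depth, with classes which are eventually zero. On expanding $(1+y_n)^p$, it therefore suffices to show that the constant sequence $p$ is regular of depth $1$.

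By \eqref{breaks}, there is a $\delta>0$ with $\delta\le1/e$ and $\delta\le i_{n-1}/e_n$ for all $n$. Let $[a]$ be the Teichm\"uller lift of the residue class $a$ of $p\,\iota_0(\varpi)^{-e}$. By \eqref{frobenius} and induction, $p\,\iota_n(\varpi)^{-e_n}$ is the product of $[a]$ and an element of $U_n^\delta$. So its class modulo $\pp_n^l$ corresponds to $a^{p^n}\in\FF$ for large $n$, and this is periodic.
\end{proof}

\begin{proposition}\label{regularT}
Let $x\in U_\infty$ and $s\in\QQ_{>0}$, and let $a(n)$ be integers such that $a(n)-sN_n$ is eventually periodic. Then the sequence $T^{a(n)}\iota_n(x)$ is regular of depth $s$.
\end{proposition}
\begin{proof}
Fix a positive multiple $l$ of $p$, and choose $b_1$ with $m_0+b_1P\ge l+P+\beta$. For $a_0\le a<a_0+q$ and $b\ge b_1$, consider the class of $T^{a+bq}\iota_n(x)$ in
\[
 U_n[m_0+bP]/U_n[m_0+bP+l]\cong L/\varpi^lL,
\]
which is defined by \eqref{iterate}. For $b=b_1$, it is independent of $n$ for large $n$, by \eqref{ringiso}. By \eqref{transition}, the same is then true for all $b\ge b_1$ simultaneously. Call this class $z(a,b)$, so that
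\[
 z(a,b+1)=\Theta_{m_0+bP}\,z(a,b).
\]
Since $\varpi^{-m}\circ\gamma\circ\varpi^m=(\gamma(\varpi)/\varpi)^m\gamma$, the map induced by $\Theta_m$ on the finite group $L/\varpi^lL$ depends only on $m$ modulo a power of $p$. Hence $z(a,b)$ is eventually periodic in $b$.

Now write $a(n)=a'(n)+b(n)q$ with $a_0\le a'(n)<a_0+q$. Then $a'(n)$ is eventually periodic, while $b(n)$ tends to infinity and is eventually periodic modulo any positive integer. So $z(a'(n),b(n))$ is eventually periodic. Finally, the shift $m_0+b(n)P-\lfloor se_n\rfloor$ does not depend on $l$, and it is eventually periodic because $P/q=e_n/N_n$. As $l$ was arbitrary, the result follows.
\end{proof}

\subsection{A filtration on $\Lambda$}

We now prove a converse to Proposition~\ref{raise}.

\begin{definition}
For $t>0$ and $n\ge1$, let $J_n(t)$ be the set of $f\in\Lambda$ whose remainder $\sum_{0\le a<p^n}z_aT^a$ modulo $\omega_n$ satisfies $\rho^{v(z_a)}(a/N_n)\ge t$ whenever $z_a\ne0$.
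\end{definition}

\begin{lemma}\label{ideals}
The set $J_n(t)$ is an ideal of $\Lambda$ with the following properties.
\begin{enumerate}
\item[(a)] We have $f\in J_n(t)$ if and only if $pf\in J_n(\rho(t))$.
\item[(b)] If $f\in J_n(t)$, then $v_n(f)\ge t$.
\item[(c)] If $tN_n\le a\le p^n$, then $T^a\in J_n(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $J_n(t)$ is a $\Zp$-module which contains $\omega_n\Lambda$ and satisfies (a). Part (b) holds because $\rho^k(x)\le x+k$. Part (c) is clear for $a<p^n$. The remainder of $T^{p^n}$ is $-\sum_{0<a<p^n}\binom{p^n}{a}T^a$. If $v(a)=k$, then the binomial coefficient has valuation $n-k$, and
\[
 \rho^{n-k}(a/N_n)\ge\rho^{n-k}(p^k/N_n)=p^n/N_n.
\]
This proves (c) for $a=p^n$. Modulo $\omega_n$, the module $J_n(t)$ is spanned by the $p^kT^a$ with $a<p^n$ and $\rho^k(a/N_n)\ge t$. So (a) and (c) show that it is stable under $T$.
\end{proof}

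\begin{proposition}\label{converse}
For each $\kappa\ge0$, there is an integer $c$ with the following property. If $n$ is large, $t>0$ is arbitrary and $x\in U_\infty$ satisfies $\iota_n(x)\in U_n^t$, then
\[
 T^cx\in\big(J_n(t)+p^\kappa\Lambda\big)U_\infty.
\]
\end{proposition}
\begin{proof}
All constants in this proof are independent of $n$ and $t$. Suppose first that $t\le p/(p-1)$, and put $a=\lceil tN_n\rceil+c_1$. Then $T^a\in J_n(t)$ by Lemma~\ref{ideals}, and $T^aU_n\subset U_n^t$ by Proposition~\ref{raise}. Since $U_\infty/pU_\infty$ has rank $d$ over $\FF_p[[T]]$, Lemma~\ref{localcft} gives
\[
 \len\big(U_n/(T^aU_n+pU_n)\big)\le dtN_n+O(1).
\]
On the other hand, if $i<pe_n/(p-1)$ is prime to $p$, then no element of $pU_n$ has level $i$. Hence
\[
 \len\big(U_n/(U_n^t+pU_n)\big)\ge\frac de\cdot\#\{1\le i<te_n:p\nmid i\}\ge dtN_n-d.
\]
So $T^aU_n+pU_n$ has bounded index in $U_n^t+pU_n$, and the quotient is killed by a fixed power $T^{c'}$. For $u\in U_n^t$, write $T^{c'}u=T^au'+pu''$. Then $pu''\in U_n^t$, so $u''\in U_n^{t/p}$ by \eqref{ppower}. We have shown that
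\[
 T^{c'}U_n^t\subset J_n(t)U_n+pU_n^{\rho^{-1}(t)}.
\]
By \eqref{ppower}, this also holds for $t>p/(p-1)$. Iterating it and using Lemma~\ref{ideals}(a), we obtain $T^{\kappa c'}U_n^t\subset(J_n(t)+p^\kappa\Lambda)U_n$. Finally, $TU_n\subset\iota_n(U_\infty)$ and $T\ker(\iota_n)\subset\omega_nU_\infty$ by Lemma~\ref{localcft}, so $c=\kappa c'+2$ has the required property.
\end{proof}

\section{Global units in consecutive layers}\label{global}

Let $F_\infty/F$ be a $\Zp$-extension of a number field, with group $\Gamma$, and let $\mm$ be a modulus of $F$. We regard $\mm$ as a modulus of $F_n$ by extending its finite part to $\calO_{F_n}$ and taking all the places above its real places. It costs nothing to treat certain quotients of the ray class groups at the same time. We therefore fix a subgroup $G$ of $\Cl_\mm(F)$ and an ideal $I$ of $\Zp$, and define
\[
 \calC_n=\big(\Cl_\mm(F_n)/\text{image of }G\big)\otimes\Zp/I.
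\]
For \eqref{formula}, one takes $G=0$ and $I=0$.

Replacing $F$ by one of its layers does not change the shape of \eqref{formula}. \emph{We assume from now on that every prime in the set $\Sigma$ of ramified primes of $F_\infty/F$ is totally ramified.} Recall that $\Sigma$ is non-empty and consists of primes above $p$. For $w\in\Sigma$, we use the notation of the previous sections for $K=F_w$, with a subscript $w$. Write
\[
 \mm=\mm_0\prod_{w\in\Sigma}w^{m_w},\qquad S=\{w\in\Sigma:m_w>0\},\qquad t_w=m_w/e_w,
\]
where $\mm_0$ is prime to $\Sigma$. Put $\calU_n=\bigoplus_{w\in S}U_{w,n}$ and $\calU=\bigoplus_{w\in S}U_{w,\infty}$.

\subsection{Class field theory}

Let $H_n$ be the maximal abelian pro-$p$ extension of $F_n$ whose conductor outside $\Sigma$ divides $\mm_0$, and let $A_n^*=\Gal(H_n/F_n)$. Choose a closed subgroup $\tilde G$ of $A_0^*$ whose image in $\Cl_\mm(F)\otimes\Zp$ is $G\otimes\Zp$, with $\tilde G=0$ if $G=0$. Let $A_n$ be the quotient of $A_n^*$ by $IA_n^*$, by the image of $\tilde G$ under the transfer, and by the images of $U_{w,n}$ for $w\in\Sigma\setminus S$. Then
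\begin{equation}\label{rayclass}
 \calC_n=A_n\Big/\text{image of }\bigoplus_{w\in S}U_{w,n}^{t_w}.
\end{equation}

\begin{lemma}\label{presentation}
There are a finitely generated $\Lambda$-module $X$, a closed subgroup $Y$ of $X\oplus\Zp$ containing $TX$, and a $\Lambda$-linear map $\rec:\calU\to X$ such that
\[
 A_n=(X\oplus\Zp)/\{(\theta_ny,z):(y,z)\in Y\}
\]
for all $n$. The transfer $A_{n-1}\to A_n$ is $(x,z)\mapsto(\Phi_nx,z)$, and for $x\in\calU$ the image of $\iota_n(x)$ in $A_n$ is $(\rec(x),0)$.
\end{lemma}
\begin{proof}
The archimedean places split in $F_\infty$, and in an unramified extension of local fields the norm is surjective on each step of the unit filtration. By class field theory, $H_n\subset H_{n+1}$, and $H_n$ is the maximal abelian extension of $F_n$ inside $H=\bigcup H_m$. Put $X^*=\Gal(H/F_\infty)$, and lift $\gamma$ to $\tilde\gamma\in\Gal(H/F)$. Then
\[
 A_n^*=X^*/\omega_nX^*\oplus\Zp\cdot\tilde\gamma^{p^n},
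\]
and the transfer is given by the stated formula. It corresponds to the inclusion of id\`eles. Since $A_0^*$ is finitely generated over $\Zp$, Nakayama's lemma shows that $X^*$ is finitely generated over $\Lambda$.

Let $X$ be the quotient of $X^*/IX^*$ by the images of $U_{w,\infty}$ for $w\in\Sigma\setminus S$. Let $\rec$ be the limit of the reciprocity maps, and let $Y$ be the kernel of $X\oplus\Zp\to A_0$. Recall that $U_{w,n}=\iota_n(U_{w,\infty})+U_{w,0}$. So $A_n$ is the quotient of $X/\theta_nTX\oplus\Zp$ by the transfers of $\tilde G$, of $I\cdot\tilde\gamma$ and of the images of $U_{w,0}$ for $w\in\Sigma\setminus S$. For $n=0$, this says that these groups generate $Y$ modulo $TX$. Hence the result.
\end{proof}

Put $X'=X/\rec(\calU)$, and let $\calC_n'$ be the cokernel of $\calU_n\to A_n$. This is the analogue of $\calC_n$ for the modulus $\mm_0$, so it is finite. The following is Iwasawa's theorem in our setting.

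\begin{corollary}\label{unramified}
The module $X'$ is $\Lambda$-torsion, and $\len(\calC_n')-\mu(X')p^n-\lambda(X')n$ is constant for large $n$.
\end{corollary}
\begin{proof}
Let $Y'\subset X'\oplus\Zp$ be the kernel of the map to $\calC_0'$. By Lemmas~\ref{presentation} and~\ref{localcft}, $\calC_n'$ is the quotient of $X'\oplus\Zp$ by the elements $(\theta_ny,z)$ with $(y,z)\in Y'$. Since some prime is totally ramified, $Y'$ maps onto $\Zp$. Hence $\calC_n'\cong X'/\theta_nY''$, where $Y''=Y'\cap X'$ contains $TX'$ and so is a $\Lambda$-submodule. It has finite index in $X'$, and $Y''/\theta_nY''$ is finite for all $n$. A finitely generated $\Lambda$-module with the latter property is torsion, and the orders of these quotients are given by Iwasawa's formula; see the proof of \cite[Theorem~13.13]{washington}.
\end{proof}

\subsection{Descent}

Define
\[
 \calE_n=\ker(\calU_n\to A_n),\qquad\calE=\ker(\rec:\calU\to X).
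\]
Then $\calE_{n-1}\subset\calE_n$ and $\iota_n(\calE)\subset\calE_n$. If $G=0$ and $I=0$, then $\calE_n$ is the $\Zp$-module generated by the images of the global units which are $1$ modulo $\mm_0$.

Every element of $\calU_n$ has the form $\iota_n(x)+u_0$ with $x\in\calU$ and $u_0\in\calU_0$. Let $\Xi(u_0)$ be the set of $\xi\in X$ such that $(\xi,0)$ represents the image of $u_0$ in $A_0$. By Lemma~\ref{presentation},
\begin{equation}\label{criterion}
 \iota_n(x)+u_0\in\calE_n\quad\text{if and only if}\quad\rec(x)+\theta_n\xi=0\text{ for some }\xi\in\Xi(u_0).
\end{equation}
Choose an open submodule $X_1$ of $X$ which meets the maximal finite submodule trivially. For large $n$, the polynomial $\Phi_n$ is prime to the characteristic ideal of the torsion submodule of $X$, so its kernel on $X$ is finite. Therefore,
\begin{equation}\label{small}
 \theta_{n-1}X\subset X_1\text{ and }\Phi_n\text{ is injective on }X_1\qquad\text{for large }n.
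\end{equation}

\begin{proposition}\label{newunits}
Let $n_1$ be an index from which the increasing sequence of the kernels of $\theta_n$ on $X'$ is constant. Then $\calE_n=\calE_{n_1}+\iota_n(\calE)$ for $n\ge n_1$. For large $n$, the map $\iota_n$ induces an isomorphism
\[
 \calE/\Phi_n\calE\cong\calE_n/\calE_{n-1}.
\]
\end{proposition}
\begin{proof}
Let $\iota_n(x)+u_0\in\calE_n$, and take $\xi$ as in \eqref{criterion}. The image of $\xi$ in $X'$ is killed by $\theta_n$, hence by $\theta_{n_1}$. So $\rec(x')+\theta_{n_1}\xi=0$ for some $x'\in\calU$. Then $\iota_{n_1}(x')+u_0\in\calE_{n_1}$, and this differs from our element by the image under $\iota_n$ of $x-(\theta_n/\theta_{n_1})x'\in\calE$. This proves the first claim, and the surjectivity in the second.

Suppose that $x\in\calE$ and $\iota_n(x)\in\calE_{n-1}$. By Lemma~\ref{localcft}, $x=\Phi_nx'$ with $x'\in\calU$. Then $\iota_{n-1}(x')\in\calE_{n-1}$, so $\rec(x')\in\theta_{n-1}X$ by \eqref{criterion}. But $\Phi_n\rec(x')=0$, so $x'\in\calE$ by \eqref{small}.
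\end{proof}

The module $\calE_n/\calE_{n-1}$ may have torsion. The next result shows that units close to $1$ do not contribute to it.

\begin{proposition}\label{descent}
Let $\delta>0$. For large $n$, every $u\in\calE_n\cap\bigoplus_{w\in S}U_{w,n}^\delta$ with $pu\in\calE_{n-1}$ lies in $\calE_{n-1}$.
\end{proposition}
\begin{proof}
Each component of $\omega_{n-1}u$ is a $p$-th root of unity. It lies in $U_{w,n}^t$ for $t=\delta+i_{w,n-1}/e_{w,n}$, and $t>1/(p-1)$ for large $n$ by \eqref{breaks}. So it is trivial, and $u\in\calU_{n-1}$. Write
\[
 u=\iota_{n-1}(x)+u_0=\iota_n(\Phi_nx)+u_0.
\]
By \eqref{criterion}, there is a $\xi\in\Xi(u_0)$ such that $\Phi_n(\rec(x)+\theta_{n-1}\xi)=0$.

Viewed in the $(n-1)$-th layer, the components of both $u$ and $u_0$ have level at least $\min(\delta,1)p^{n-1}$. The same is then true of $\iota_{n-1}(x)$. By \eqref{ringiso}, the levels of the components of $x$ tend to infinity with $n$, uniformly in $u$. Hence $\rec(x)\in X_1$ for large $n$. Now \eqref{small} gives $\rec(x)+\theta_{n-1}\xi=0$, so $u\in\calE_{n-1}$ by \eqref{criterion}.
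\end{proof}

\section{The growth formula}\label{growth}

\subsection{A basis adapted to the modulus}

Let $\calO=\Lambda_{(p)}$, which is a discrete valuation ring with uniformiser $p$. Each $U_{w,\infty}\otimes_\Lambda\calO$ is free of rank $d_w$ over $\calO$. Choose a set $\Pi_w$ of $\Lambda$-linear maps $U_{w,\infty}\to\Lambda$ which gives a basis of its dual. We regard the elements of $\Pi_w$ as maps on $\calU$.

\begin{lemma}\label{basis}
There are elements $\varepsilon_1,\dots,\varepsilon_r$ of $\calE$ which form a basis of $\calE\otimes_\Lambda\calO$, numbers $s_i\in\QQ_{>0}$, integers $k_{i,w}\ge0$, primes $w_i\in S$ and maps $\pi_i\in\Pi_{w_i}$ such that, with $k_i=k_{i,w_i}$,
\begin{enumerate}
\item[(a)] for all $w\in S$, the $w$-component of $\varepsilon_i$ lies in $p^{k_{i,w}}U_{w,\infty}$, and $\rho^{k_{i,w}}(s_i)\ge t_w$;
\item[(b)] $\pi_i(\varepsilon_i)\in p^{k_i}\calO^\times$ and $\rho^{k_i}(s_i)=t_{w_i}$;
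\item[(c)] $\pi_i(\varepsilon_j)=0$ for $j>i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\calE\otimes\calO=0$, take $r=0$. Otherwise, to each $\pi\in\Pi_w$ which maps $\calE\otimes\calO$ onto a non-zero ideal $p^k\calO$, attach the number $\rho^{-k}(t_w)$. Let $s_1$ be the largest of these numbers as $w$ and $\pi$ vary, attained at $\pi_1$. Choose $\varepsilon_1$ such that $\pi_1(\varepsilon_1)$ generates the image of $\pi_1$. Then $\calE\otimes\calO$ is the direct sum of $\calO\varepsilon_1$ and the kernel of $\pi_1$, and we continue with this kernel.

Let $k_{i,w}$ be the least $k\ge0$ with $\rho^k(s_i)\ge t_w$. By the maximality of $s_i$, we have $\pi(\varepsilon_i)\in p^{k_{i,w}}\calO$ for all $\pi\in\Pi_w$. So the conditions hold after tensoring with $\calO$, and it remains to multiply each $\varepsilon_i$ by a suitable element of $\Lambda\setminus p\Lambda$.
\end{proof}

Let $M=\bigoplus_i\Lambda\varepsilon_i\subset\calE$. Since $\omega_{n_1}$ kills $\calE_{n_1}$, Proposition~\ref{newunits} gives an $h_0\in\Lambda\setminus p\Lambda$ such that
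\begin{equation}\label{h0}
 h_0\calE\subset M\qquad\text{and}\qquad h_0\calE_n\subset\iota_n(M)\quad\text{for }n\ge n_1.
\end{equation}

We will need to decrease the $t_w$ slightly while preserving the relations in Lemma~\ref{basis}. For $x>0$, put $\wt(x)=p^{-k}$, where $k\ge0$ is the least integer with $p^kx>1/(p-1)$, and define
\[
 x(\eta)=x-\wt(x)\eta.
\]
For fixed $x$ and small $\eta\ge0$, we have $\rho(x(\eta))=(\rho(x))(\eta)$, as one checks separately for $x\le1/(p-1)$ and for $x>1/(p-1)$. So there is an $\eta_0>0$ such that for $0\le\eta\le\eta_0$ the numbers $s_i(\eta)$ and $t_w(\eta)$ are positive and satisfy
\begin{equation}\label{perturbed}
 \rho^{k_{i,w}}(s_i(\eta))\ge t_w(\eta),\qquad\text{with equality for }w=w_i.
\end{equation}
For such $\eta$, we write
\[
 \calU_n(\eta)=\bigoplus_{w\in S}U_{w,n}^{t_w(\eta)},\qquad\calE_n(\eta)=\calE_n\cap\calU_n(\eta).
\]

\begin{proposition}\label{approximation}
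There is a constant $c_2$ with the following property. If $n$ is large, $0\le\eta\le\eta_0$ and $u\in\calE_n(\eta)$, then there are $g_1,\dots,g_r\in\Lambda$ such that
\[
 v_n(g_i)\ge s_i(\eta)-\frac{c_2}{N_n}\qquad\text{and}\qquad p\Big(u-\sum_ig_i\iota_n(\varepsilon_i)\Big)\in\calE_{n-1}.
\]
\end{proposition}
\begin{proof}
Fix an integer $\kappa_0$ such that $\kappa_i:=\kappa_0-k_1-\dots-k_i\ge s_i$ for all $i$. By \eqref{h0}, we may write $h_0u=\iota_n(\sum_jf_j\varepsilon_j)$ with $f_j\in\Lambda$. We claim that there are $h_i\in\Lambda\setminus p\Lambda$, independent of $n$, $\eta$ and $u$, such that
\[
 h_if_i\in J_n(s_i(\eta))+p^{\kappa_i}\Lambda.
\]
Suppose that this is known for all $j<i$. Put $w=w_i$ and $J=J_n(t_w(\eta))+p^{\kappa_{i-1}}\Lambda$. Proposition~\ref{converse} and Lemma~\ref{basis}(c) give a constant $c$ such that
\[
 T^c\sum_{j\le i}f_j\pi_i(\varepsilon_j)\in J.
\]
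For $j<i$, we have $\pi_i(\varepsilon_j)\in p^{k_{j,w}}\Lambda$, so $h_jf_j\pi_i(\varepsilon_j)\in J$ by Lemma~\ref{ideals}(a) and \eqref{perturbed}. Therefore $p^{k_i}h_if_i\in J$, where
\[
 h_i=T^ch_1\cdots h_{i-1}\cdot\pi_i(\varepsilon_i)/p^{k_i}\in\Lambda\setminus p\Lambda.
\]
The claim for $i$ now follows from Lemma~\ref{ideals}(a) and the equality in \eqref{perturbed}.

By Lemma~\ref{ideals}(b), we have $v_n(h_if_i)\ge s_i(\eta)$. The $N_nv_n(h_i)$ are bounded for large $n$, and $s_i(\eta)\ge s_i(\eta_0)>0$. Hence for large $n$ we can write $f_i\equiv h_0g_i\bmod\Phi_n$, with $v_n(g_i)$ bounded below as stated. The class of $u-\sum g_i\iota_n(\varepsilon_i)$ in the $\Lambda/\Phi_n$-module $\calE_n/\calE_{n-1}$ is then killed by $h_0$, and $h_0$ divides $p$ in $\Lambda/\Phi_n$ for large $n$.
\end{proof}

\subsection{The Frobenius recursion}

Choose $c_1$ as in Proposition~\ref{raise} for all $w\in S$. Fix an integer $B>0$ such that
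\begin{equation}\label{choiceB}
 (p-1)\wt(s_i)B\ge c_1+c_2+1\qquad\text{for all }i,
\end{equation}
and such that the numbers $l_w=\wt(t_w)Be_wp/(p-1)$ are integers. For large $n$, define
\[
 \eta_n=B/N_n,\qquad a_i(n)=\lceil N_ns_i(\eta_{n-1})\rceil+c_1,\qquad M_n=\sum_iT^{a_i(n)}\Lambda\,\iota_n(\varepsilon_i)\subset\calE_n.
\]
Since $N_ns_i(\eta_{n-1})=N_ns_i-p\wt(s_i)B$, the sequence $a_i(n)-N_ns_i$ is eventually periodic.

\begin{lemma}\label{decomposition}
For large $n$, we have $M_n\subset\calU_n(\eta_{n-1})$ and
\[
 \calE_n(\eta_n)\subset M_n+\calE_{n-1}(\eta_{n-1}).
\]
\end{lemma}
\begin{proof}
Proposition~\ref{raise} gives $T^{a_i(n)}U_{w,n}\subset U_{w,n}^{s_i(\eta_{n-1})}$. The first inclusion then follows from Lemma~\ref{basis}(a), \eqref{ppower} and \eqref{perturbed}.

Let $u\in\calE_n(\eta_n)$, and take the $g_i$ from Proposition~\ref{approximation}. By \eqref{choiceB},
\[
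 N_nv_n(g_i)\ge N_ns_i-\wt(s_i)B-c_2\ge a_i(n).
\]
We are free to change $g_i$ modulo $\Phi_n$, so we may assume that $u'=\sum g_i\iota_n(\varepsilon_i)$ lies in $M_n$. Then $u-u'\in\calE_n(\eta_{n-1})$ and $p(u-u')\in\calE_{n-1}$. Proposition~\ref{descent}, with $\delta=\min_wt_w(\eta_0)$, shows that $u-u'\in\calE_{n-1}$ as required.
\end{proof}

Consider the finite groups
\[
 W=\bigoplus_{w\in S}\varpi_w^{-l_w}\calO_{\EE_w}/\calO_{\EE_w}\ \subset\ W^+=\bigoplus_{w\in S}\varpi_w^{-pl_w}\calO_{\EE_w}/\calO_{\EE_w},
\]
and let $\vp:W\to W^+$ be the $p$-th power map. For large $n$, the maps $x\mapsto1+\iota_n(\varpi_w^{m_wp^n}x)$ identify
\[
 W\cong\calU_n(\eta_n)/\calU_n(0)\qquad\text{and}\qquad W^+\cong\calU_n(\eta_{n-1})/\calU_n(0)
\]
by \eqref{window}. By \eqref{frobenius}, the inclusion $\calU_{n-1}(\eta_{n-1})\subset\calU_n(\eta_{n-1})$ induces $\vp$ as soon as $i_{w,n-1}\ge pl_w$ for all $w$. Let $\calS_n\subset W$ be the image of $\calE_n(\eta_n)$, and let $V_n\subset W^+$ be the image of $M_n$.

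\begin{proposition}\label{recursion}
For large $n$, we have
\[
 \calS_n=W\cap\big(V_n+\vp(\calS_{n-1})\big).
\]
The sequences $V_n$ and $\calS_n$ are eventually periodic.
\end{proposition}
\begin{proof}
Lemma~\ref{decomposition} shows that $\calS_n$ is contained in the right-hand side. Conversely, an element of $M_n+\calE_{n-1}(\eta_{n-1})$ whose class lies in $W$ belongs to $\calE_n(\eta_n)$.

The group $V_n$ is generated by the classes of the elements $T^{a_i(n)+b}\iota_n(\varepsilon_i)$ with $0\le b<pB$, since those with $b\ge pB$ lie in $\calU_n(0)$ by Proposition~\ref{raise} and Lemma~\ref{basis}(a). Fix $i$ and $b$. By Proposition~\ref{regularT} and Lemma~\ref{regularp}, the $w$-components of these elements form a regular sequence of depth $\rho^{k_{i,w}}(s_i)\ge t_w$, and hence also of depth $t_w$. As $t_we_{w,n}=m_wp^n$, this implies that their classes in $W^+$ are eventually periodic.

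So $V_n$ is eventually periodic, say with period $n_2$. For large $n$, the pair $(\calS_n,\ n\bmod n_2)$ is then obtained from its predecessor by a fixed map of a finite set, and is therefore eventually periodic as well.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $F_\infty/F$ be a $\Zp$-extension of a number field, $\mm$ a modulus of $F$, $G$ a subgroup of $\Cl_\mm(F)$ and $I$ an ideal of $\Zp$. There are $\mu,\lambda\in\QQ$ and a periodic function $\nu:\ZZ\to\QQ$ such that
\[
 \ord_p\#\calC_n=\mu p^n+\lambda n+\nu(n)
\]
for all sufficiently large $n$. If every ramified prime of $F_\infty/F$ is totally ramified, then
\[
 \mu=\mu(X')+\sum_{w\in S}d_wt_w-\sum_{i=1}^rs_i.
\]
\end{theorem}
\begin{proof}
As explained in Section~\ref{global}, we may assume that the ramified primes are totally ramified. By Corollary~\ref{unramified}, we may also assume that $S\ne\emptyset$. Put $\alpha_n=\len(\calE_n/\calE_n(0))$. By \eqref{rayclass},
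\begin{equation}\label{count}
 \len(\calC_n)=\len(\calC_n')+\len\big(\calU_n/\calU_n(0)\big)-\alpha_n.
\end{equation}
The first term is given by Corollary~\ref{unramified}, and the second is $\sum_{w\in S}(d_wt_wp^n-d_w/e_w)$.

Let $n$ be large. Since $\calE_{n-1}\cap\calE_n(0)=\calE_{n-1}(0)$, the difference $\alpha_n-\alpha_{n-1}$ is the length of $\calE_n/(\calE_{n-1}+\calE_n(0))$. By Lemma~\ref{decomposition}, we have inclusions
\[
 \calE_{n-1}+\calE_n(0)\subset\calE_{n-1}+M_n\subset\calE_n,
\]
and we compute the two indices in turn.

Let $u\in M_n$. If $u=u'+u''$ with $u'\in\calE_{n-1}$ and $u''\in\calE_n(0)$, then $u'\in\calE_{n-1}(\eta_{n-1})$, so the class of $u$ in $W^+$ lies in $\vp(\calS_{n-1})$. The converse is clear. Hence
\[
 (\calE_{n-1}+M_n)/(\calE_{n-1}+\calE_n(0))\cong V_n/(V_n\cap\vp(\calS_{n-1})),
\]
whose length is eventually periodic by Proposition~\ref{recursion}.

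Next, recall that $\calE_n/\calE_{n-1}\cong\calE/\Phi_n\calE$. The kernel of $M/\Phi_nM\to\calE/\Phi_n\calE$ is killed by $h_0$, so it is zero, as $M/\Phi_nM$ is free over $\Lambda/\Phi_n$. The cokernel is $Q/\Phi_nQ$, where $Q=\calE/M$. Since $h_0Q=0$, this is the finite group $Q/pQ$ by Section~\ref{algebra}. Therefore,
\[
 \len\big(\calE_n/(\calE_{n-1}+M_n)\big)=\len(Q/pQ)+\sum_ia_i(n).
\]

It follows that $\alpha_n-\alpha_{n-1}-(p^n-p^{n-1})\sum_is_i$ is an eventually periodic sequence of rational numbers. On summing, we see that for large $n$ the number $\alpha_n-p^n\sum_is_i$ is the sum of a rational multiple of $n$ and a periodic function. Substituting this into \eqref{count} finishes the proof.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{orders}
For large $n$, each of the following is of the form $\mu p^n+\lambda n+\nu(n)$ with $\mu,\lambda\in\QQ$ and $\nu$ periodic:
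\begin{enumerate}
\item[(a)] the number of invariant factors of $\Cl_\mm(F_n)$ which are divisible by $p^k$, for a fixed $k\ge1$;
\item[(b)] $\ord_p\#\Pic(\ZZ+\ff\calO_{F_n})$, for a fixed non-zero ideal $\ff$ of $\calO_F$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), subtract the formulae for $I=p^k\Zp$ and $I=p^{k-1}\Zp$. The Picard group in (b) is the quotient of $\Cl_\ff(F_n)$ by the classes of the rational integers prime to $\ff$, and these come from $\Cl_\ff(F)$.
\end{proof}

\begin{corollary}\label{equaldepth}
Suppose that the ramified primes are totally ramified and that $t_w=t$ for all $w\in S$. Write the torsion submodule of $\rec(\calU)\otimes_\Lambda\calO$ as $\bigoplus_i\calO/p^{k_i}$. Then
\[
 \mu=\mu(X')+t\cdot\rank_\Lambda X+\sum_i\big(t-\rho^{-k_i}(t)\big).
\]
\end{corollary}
\begin{proof}
In the proof of Lemma~\ref{basis}, we now have $k_{i,w}=k_i$ for all $w$ and $s_i=\rho^{-k_i}(t)$. By parts (b) and (c) of that lemma, the $\varepsilon_i/p^{k_i}$ are part of a basis of $\calU\otimes\calO$. So the non-zero $k_i$ are those in the statement. Since $X'$ is torsion, $\sum_wd_w-r=\rank_\Lambda X$, and the result follows from Theorem~\ref{main}.
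\end{proof}

\begin{remark}
The invariant $\lambda$ and the function $\nu$ depend on the cycle into which the recursion of Proposition~\ref{recursion} falls. We do not obtain a closed expression for them in general.
\end{remark}

\section{An example}\label{example}

Let $p=2$ and $F=\QQ(\sqrt[3]2)$, and let $F_\infty$ be the cyclotomic $\ZZ_2$-extension. The field $F$ has class number one. It has a single prime $w=(\sqrt[3]2)$ above $2$, with $d=e=3$, and $w$ is totally ramified in $F_\infty$. The ramification breaks for the cyclotomic $\ZZ_2$-extension of $\QQ_2$ are $2^{n+1}$, so by tame base change we have $i_n=6\cdot2^n$. In particular, $T$ raises levels in $U_\infty$ by at least $6$. Moreover, by \cite[Chapter~V, \S3]{serre}, an element $x\in U_\infty$ has level $j<6$ if and only if $\iota_0(x)$ does.

\begin{lemma}\label{levels}
If $x_1,x_3,x_5\in U_\infty$ have levels $1,3,5$, then they form a $\Lambda$-basis of $U_\infty$, and $2^kT^ax_j$ has level $2^k(6a+j)$ for all $a,k\ge0$.
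\end{lemma}
\begin{proof}
By \eqref{sequences}, the map $U_\infty/TU_\infty\to U_0$ has procyclic kernel, and its image has rank $2$. Since $U_\infty$ has $\Lambda$-rank $3$, the kernel is isomorphic to $\ZZ_2$. So a non-zero torsion class in $U_\infty/TU_\infty$ would have order $2$, and would be represented by an $x$ such that $\iota_0(x)$ is the unit $-1$. Such an $x$ has level $3$, so $2x$ has level $6$ and cannot lie in $TU_\infty$. Hence $U_\infty/TU_\infty\cong\ZZ_2^3$, and $U_\infty\cong\Lambda^3$.

The filtration by levels on $\bar U=U_\infty/2U_\infty$ has one jump, of dimension one, at each odd positive integer. We have $T^a\bar U\subset\Fil^{6a+1}\bar U$, and both groups have codimension $3a$, so they are equal. Thus $x_1,x_3,x_5$ is a basis, and $T^a$ maps $\bar U/\Fil^7\bar U$ bijectively onto $\Fil^{6a+1}\bar U/\Fil^{6a+7}\bar U$. As $T^a$ raises levels by at least $6a$, the level of $T^ax_j$ must be exactly $6a+j$. Finally, squaring doubles levels in $\EE$.
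\end{proof}

\begin{proposition}
Let $\mm=w$. For all $n\ge0$, we have
\[
 \ord_2\#\Cl_\mm(F_n)=\Big\lfloor\frac{2^n}3-\frac n2\Big\rfloor=\frac{2^n}{3}-\frac n2-\frac{3+(-1)^n}{12}.
\]
\end{proposition}
\begin{proof}
We take $G=0$ and $I=0$, so that $A_n=X/\omega_nX\oplus\ZZ_2$. Since $F$ has class number one, $U_0$ maps onto $A_0$. So $\iota_0(U_\infty)$ maps onto $X/TX$, and $\rec$ is surjective by Nakayama's lemma. Thus $X'=0$ and $\calC_n'=0$.

The global units $\sqrt[3]2-1$ and $-1$ have levels $1$ and $3$, and their images in $A_0$ are trivial. They therefore lift to elements $x_1,x_3\in U_\infty$ of the same levels whose images under $\rec$ lie in $TX$. If $x_5$ is any element of level $5$, it follows from Lemma~\ref{levels} that $X$ is generated by $\rec(x_5)$. The $\ZZ_2$-rank of $A_n$ exceeds $2^n$, the number of complex places of $F_n$. So $X$ is not torsion, and it is free on $\rec(x_5)$. After modifying $x_1$ and $x_3$ by elements of $\Lambda x_5$, we obtain a basis of $\calE$ consisting of elements of levels $1$ and $3$. The levels in Lemma~\ref{levels} are pairwise distinct, so the levels of the non-zero elements of $\calE$ are exactly the positive integers whose odd part is $1$ or $3$ modulo $6$.

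Proposition~\ref{newunits} applies with $n_1=0$, and $\calE_0\subset U_0\subset U_n^{1/3}$. Since $r_n\ge2^n$, we deduce from \eqref{rayclass} and \eqref{ringiso} that $\calC_n$ is the quotient of $U_\infty$ by $\calE$ and by the units of level at least $2^n$. Its length is thus the number of positive integers less than $2^n$ whose odd part is $5$ modulo $6$, namely $\sum_{m=1}^n\lfloor2^m/6\rfloor$. The fractional part of $2^m/6$ is $1/3$ for odd $m$ and $2/3$ for even $m\ge2$, and summing gives the stated formula.
\end{proof}

\end{document}
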